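\documentclass[10pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath,mathrsfs,stmaryrd,enumitem}
\setlist[enumerate,1]{label=\textnormal{(\arabic*)}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fo}{\mathfrak{o}}
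\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sZ}{\mathscr{Z}}
\newcommand{\orbit}{\mathscr{O}}
\newcommand{\tM}{\widetilde{\mathscr{M}}}
\newcommand{\bfA}{\mathbf{A}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\diag}{diag}

\title[Hyperk\"ahler Metrics for Ramified Connections]{Decoupling and hyperk\"ahler metrics for moduli spaces of ramified connections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 14D20, 53C26; Secondary: 34M35, 53D20}
\keywords{meromorphic connections, ramified singularities, extended orbits, Slodowy slices, Nahm's equations}

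\begin{document}
\begin{abstract}
Bremer and Sage realized moduli spaces of connections on the trivial bundle over $\proj^1$, with ramified singularities of toral type, as symplectic reductions of products of extended orbits. We determine the extended orbit of an arbitrary irregular type: it is glued from a chain of spaces $G\times S\times V$, where $G$ is reductive, $S$ is a Slodowy slice and $V$ is a symplectic vector space. We deduce that the framed moduli spaces carry complete hyperk\"ahler metrics, and that the unframed ones do so for generic semisimple exponents. For $\GL_n$ there is no restriction on the singularities. For other reductive groups, we require the parahoric subgroups involved to lie in $G(\C[[t]])$.
\end{abstract}
\maketitle

\section{Introduction}

A meromorphic connection on the trivial bundle over $\proj^1$ is determined by its principal parts, which are subject only to the vanishing of the sum of the residues. Moduli spaces of such connections with prescribed local behavior, often called open de Rham spaces, are therefore symplectic reductions of products of local pieces. In the Fuchsian case the pieces are adjoint orbits, and the moduli spaces for $\GL_n$ are described by quiver varieties \cite{CB}. For generic semisimple residues, they carry complete hyperk\"ahler metrics.

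For an irregular pole with regular semisimple leading term, Boalch \cite{Bo1} introduced a local piece called the extended orbit, and proved that it \emph{decouples}:
\begin{equation}\label{classical}
\tM(A)\cong T^*G\times\orbit^+,
\end{equation}
where $\orbit^+$ is a coadjoint orbit of a unipotent group. Hiroe and Yamakawa \cite{HY} treated all unramified types for $\GL_n$ and identified $\orbit^+$ with a symplectic vector space. Both factors in \eqref{classical} are hyperk\"ahler. The resulting metrics on moduli spaces are discussed in \cite[\S3.1]{Bo3}, and Hausel, Wong and Wyss \cite{HWW} gave a full construction for poles of order at most two.

Bremer and Sage \cite{BS} defined extended orbits for a class of ramified singularities of $\GL_n$-connections, namely those containing a regular stratum; we call these \emph{toral}. Their main theorem states that the framed moduli space $\tM^*(\bfA)$ is a symplectic manifold, obtained by reducing a product of extended orbits, and that the unframed space $\sM^*(\bfA)$ is a further reduction by a torus. They point out that no decoupling map is available. In fact \eqref{classical} cannot hold, since the extended orbit for a pole of slope $1/n$ has dimension $n^2+n$, which is less than $2n^2$ for $n>1$. Thus one would like to know what replaces \eqref{classical}, and whether the moduli spaces are still hyperk\"ahler.

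In this paper, we answer both questions. We allow any ramification, any number of slopes and any multiplicities, and we work with a connected reductive group $G$.
\begin{enumerate}
\item An irregular type $A$ determines a chain of reductive groups $G=G_0\supset\dots\supset G_k=H$. There is an algebraic isomorphism of Hamiltonian $G\times H$-spaces
\[
\tM(A)\cong\Bigl(\prod_{i=1}^k G_{i-1}\times S_i\times V_i\Bigr)\sslash(G_1\times\dots\times G_{k-1}),
\]
where $S_i$ is a Slodowy slice in $\fg_{i-1}$ and $V_i$ is a symplectic $G_i$-module (Theorem~\ref{decouple}).
\item The space $\tM^*(\bfA)$ is a smooth affine variety with a complete hyperk\"ahler metric. The stable locus of $\sM^*(\bfA)$ is hyperk\"ahler, and it is complete if the exponents are semisimple and generic (Theorem~\ref{main}).
\end{enumerate}
In the toral case, a generic stability condition gives completeness for every value of the exponents. These metrics should not be confused with those of Biquard and Boalch \cite{BB}, which live on larger spaces where the bundle is allowed to vary.

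For $\GL_n$, every formal connection is covered. For general $G$ we assume, as in \cite{BS}, that the parahoric subgroup attached to each pole lies in $G(\C[[t]])$, and this is a real restriction. Remark~\ref{G2} shows that decoupling can fail without it, and Remark~\ref{sharp} shows that completeness can fail for nonsemisimple exponents. We do not address the question of when the moduli spaces are nonempty.

Several ideas in the proofs come from elsewhere. Gluing along a chain of centralizers is an additive form of Boalch's fission of spaces of Stokes data \cite{Bo2}. Spaces of the form $G\times S\times V$ are the local models of Losev \cite{Lo} and the Whittaker inductions of \cite{BZSV}, and we use contracting actions in the manner of Gan and Ginzburg \cite{GG}. The complete hyperk\"ahler metric on $G\times S$ is due to Bielawski \cite{Bi1,Bi2}. Comparing hyperk\"ahler and algebraic quotients through the growth of a K\"ahler potential is the method of Mayrand \cite{Ma}, who treated $T^*G$. Finally, the multiplicities that we find for toral types also occur in the three-dimensional mirrors of Argyres--Douglas theories, derived on physical grounds in \cite{GMW}.

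The paper is organized as follows. Section~\ref{sec:types} defines irregular types and their extended orbits. Section~\ref{sec:dec} proves the decoupling theorem by two algebraic versions of Moser's argument. In Section~\ref{sec:nahm}, we construct a K\"ahler potential on $G\times S$ and estimate its growth. Section~\ref{sec:mod} applies these results to the moduli spaces.

\section{Irregular Types and Extended Orbits}\label{sec:types}

This section sets up the local data. Let $G$ be a connected complex reductive group, and let $(\,,)$ be a nondegenerate invariant symmetric form on $\fg$ which is negative definite on the Lie algebras of compact subgroups. Put $\fo=\C[[t]]$, $F=\C((t))$, and $\la X,Y\ra=\Res\,(X,Y)\frac{dt}{t}$ for $X,Y\in\fg(F)$. We write formal connections as $d+\alpha\frac{dt}t$. Moment maps satisfy $\iota_z\omega=d\la\mu,z\ra$, and $\sslash$ denotes symplectic reduction at $0$.

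\subsection{Irregular Types}
Call $\lambda\in\fg$ a \emph{weight} if $\ii\lambda$ lies in the Lie algebra of a compact subgroup and the eigenvalues of $\ad\lambda$ lie in $(-1,1)$. The derivation $D_\lambda=t\partial_t+\ad\lambda$ grades $\fg(F)$ by real numbers, and $\la\,,\ra$ pairs opposite degrees. If $m\ne0$, then all degrees occurring in $t^m\fg$ have the sign of $m$. Hence the parahoric subalgebra of nonnegative degrees lies in $\fg(\fo)$.

\begin{definition}
An \emph{irregular type} consists of a weight $\lambda$ and a sum $A=A_1+\dots+A_k$ of commuting semisimple elements of $\fg(F)$, where $D_\lambda A_i=-r_iA_i$ and $r_1>\dots>r_k>0$. We require $\lambda$ to be fixed by the group $H\subset G$ of constants centralizing all the $A_i$.
\end{definition}

The last condition is only a normalization: it can be achieved by the averaging in Lemma~\ref{chain}. The case $k=0$, $H=G$ corresponds to a simple pole.

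\begin{example}\label{GLn}
Let $G=\GL_n$. By the Levelt--Turrittin theorem, a formal connection is a direct sum of spaces $F(\varpi)\otimes W_q$ with operator $t\partial_t+q+\Lambda_q$. Here $\varpi^b=t$, the polynomial $q\in\varpi^{-1}\C[\varpi^{-1}]$ generates $F(\varpi)$, different $q$ are not Galois conjugate, and $\Lambda_q\in\mathfrak{gl}(W_q)$. In the basis $1,\varpi,\dots,\varpi^{b-1}$, the connection matrix is $q+\Lambda_q+\lambda_q$ with $\lambda_q=\diag(0,\frac1b,\dots,\frac{b-1}b)$. Multiplication by $\varpi$ has degree $1/b$ for $\lambda=\bigoplus\lambda_q$. So $A=\bigoplus q$ is an irregular type, with $H=\prod\GL(W_q)$. The irregular toral types of \cite{BS} are those for which $A_1$ is regular semisimple and the parahoric subgroup is uniform.
\end{example}

Let $\fl_i\subset\fg(F)$ and $G_i\subset G$ be the centralizers of $A_1,\dots,A_i$. Thus $\fg_i=\fl_i\cap\fg$, $G_0=G$ and $G_k=H$. The groups $G_i$ may be disconnected. Since $A_i$ is semisimple, $\fl_{i-1}=\fl_i\oplus[A_i,\fl_{i-1}]$ is an orthogonal decomposition, so $\la\,,\ra$ is nondegenerate on each $\fl_i$.

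\begin{lemma}\label{chain}
There is a maximal compact subgroup $K\subset G$ such that each $G_i$ is the complexification of $K_i=K\cap G_i$. There are commuting weights $\lambda_0,\dots,\lambda_k=\lambda$ such that $\lambda_i$ is fixed by $G_i$ and $\lambda-\lambda_i\in\fg_i$. The derivations $D_i=D_{\lambda_i}$ have the following properties for $i\le j$.
\begin{enumerate}
\item $D_jA_i=-r_iA_i$, and $D_j$ preserves $\fl_i$.
\item The kernel of $D_i$ on $\fl_i$ is $\fg_i$.
\item A common eigenvector in $\fl_i$ with nonzero $D_i$-degree has $D_j$-degree of the same sign.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $a_i=A_i(1)$. Homogeneity gives
\[
A_i(e^{\ii\theta})=e^{-\ii r_i\theta}\Ad(e^{-\ii\theta\lambda})a_i .
\]
Hence the $a_i$ are commuting semisimple elements, and each is rescaled by $n=\exp(2\pi\ii\lambda)$. So $n$ normalizes the smallest algebraic torus whose Lie algebra contains them. Choose $K$ containing $n$ and the compact part of this torus. The Cartan involution of $K$ preserves the centralizer of $n$ in $\fg$, which equals the centralizer of $\lambda$ by the bound on the eigenvalues. It therefore preserves the center of this subalgebra, whence $\ii\lambda\in\fk$. Now $G_i$ is the intersection of the conjugates of $Z_G(a_1,\dots,a_i)$ by the elements $e^{\ii\theta\lambda}\in K$. It is thus stable under the Cartan involution, which proves the first claim.

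For $g\in G_i$, applying $\Ad g$ to the equations $D_\lambda A_l=-r_lA_l$, $l\le i$, shows that $\Ad(g)\lambda-\lambda\in\fg_i$. Let $\lambda_i$ be the average of $\Ad(g)\lambda$ over $K_i$. The weights in $\ii\fk$ form a convex set, so $\lambda_i$ is a weight. For $j\ge i$ we have $\lambda_j-\lambda_i\in\fg_i$, so $\lambda_j$ commutes with $\lambda_i$. Statement (1) follows from $\lambda-\lambda_j\in\fg_j$. If $\nu$ is any point of the segment from $\lambda_i$ to $\lambda_j$, then $\ker D_\nu$ consists of constants, so $\fl_i\cap\ker D_\nu\subset\fg_i$. Since $D_i$ kills $\fg_i$, this gives (2). It also shows that a nonzero $D_i$-degree cannot reach $0$ along the segment, which is (3).
\end{proof}

Let $\fj_i=\fg_i\oplus\fj_i^+$ be the part of $\fl_i$ of nonnegative $D_i$-degree, and let $J_i=G_i\ltimes\exp\fj_i^+$. In particular, $J_0=G(\fo)$. An element of $\fg(\fo)$ of negative degree is constant, so (2) gives
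\begin{equation}\label{jint}
\fj_i=\fl_i\cap\fg(\fo).
\end{equation}

\subsection{Extended Orbits}
For the induction, we need an extended orbit $E_{ij}$ for each pair $0\le i\le j\le k$. To define it, write $\fl,\fj,J,G$ for $\fl_i,\fj_i,J_i,G_i$, write $H$ for $G_j$, and write $A$ for $A_{i+1}+\dots+A_j$. Let $\fp$ and $\fp^+$ be the parts of $\fl$ of nonnegative and positive $D_j$-degree. By Lemma~\ref{chain},
\[
\fj^+\subset\fp^+\subset\fp\subset\fj .
\]
Put $P^+=\exp\fp^+$ and $U=P^+\cap G$, so that $P^+\backslash J=U\backslash G$. We identify $\fj^\vee=\fl/\fj^+$ with the part $\fl^-$ of $\fl$ of nonpositive $D_i$-degree. Let $\orbit^+\subset(\fp^+)^\vee=\fl/\fp$ be the $P^+$-orbit of $A$, and let $Y_A$ be its preimage in $\fj^\vee$. It is smooth and closed.

\begin{definition}
The \emph{extended orbit} is
\[
E=E_{ij}=\{(P^+g,\alpha)\in(P^+\backslash J)\times\fj^\vee\mid\Ad(g)\alpha\in Y_A\}=G\times_UY_A .
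\]
We set $\tM(A)=E_{0k}$. The coset $P^+g$ is a \emph{compatible framing} of $\alpha$.
\end{definition}

For irregular toral types this is the definition of \cite[\S5.1]{BS}. As there, $E$ is the reduction of $T^*J\times\orbit^+$ by the free action of $P^+$, and one may work with a finite-dimensional quotient of $J$. The space
\[
\hat E=\{(g,\alpha)\in J\times\fj^\vee\mid\Ad(g)\alpha\in A+\fp\}
\]
is a principal bundle over $E$, and the symplectic form $\omega$ pulls back to $d\la\alpha,g^{-1}dg\ra$.

The group $J$ acts by $u(g,\alpha)=(gu^{-1},\Ad(u)\alpha)$, with moment map $\alpha$. The moment map of $G$ is therefore the $\fg$-component $\res\alpha$. The group $H$ acts by left multiplication on $g$, with moment map $-\Lambda$. Here the \emph{exponent} $\Lambda$ is the orthogonal projection of $\Ad(g)\alpha$ to $\fh$, for $(g,\alpha)\in\hat E$. Note that $E_{ii}=T^*G_i$.

\begin{proposition}\label{unique}
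For $\GL_n$, two points of $\tM(A)$ with the same $\alpha$ differ by a unique element of $H$.
\end{proposition}
\begin{proof}
Let $\beta\in A+\fp$. Conjugating by exponentials of elements of $[A_1,\fl_0]$ of degree at least $r_1$, we can remove the component of $\beta$ in $[A_1,\fl_0]$ degree by degree, while staying in $A+\fp$. Repeating this inside $\fl_1,\fl_2,\dots$ moves $\beta$ into $A+\fj_k$. So, after lifting $\alpha$ to $\fg(F)$, the two framings have representatives $g,g'$ with $\Ad(g)\alpha,\Ad(g')\alpha\in A+\fj_k$.

An element of $A+\fj_k$ determines each $A_i$: on its generalized eigenspace with eigenvalue $y\in\overline F$, the operator $A_i$ acts by the $t^{-r_i}$ term of $y$. Hence $g'g^{-1}$ commutes with all the $A_i$. By \eqref{jint}, it is a unit of the algebra $\fj_k$, so it lies in $HP^+$. Finally, $H\cap P^+=1$.
\end{proof}

\section{Decoupling}\label{sec:dec}

We now describe extended orbits as Hamiltonian spaces. The main result is stated first, and its proof occupies Section~\ref{lemmas}.

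\subsection{The structure of extended orbits}
Let $G'\subset G$ be reductive groups, and let $(e,h,f)$ be an $\mathfrak{sl}_2$-triple in $\fg$, possibly zero, which is centralized by $G'$. Let $S=e+\fg^f$ be its Slodowy slice. The variety $G\times S$ is symplectic, with form $d(y,dg\,g^{-1})$ at $(g,y)$. The group $G$ acts by right translation, with moment map $\Ad(g^{-1})y$, and $\gamma\in G'$ acts by $(\gamma g,\Ad(\gamma)y)$. If $V$ is a symplectic $G'$-module, with its quadratic moment map, we call the Hamiltonian $G\times G'$-space $G\times S\times V$ a \emph{$(G,G')$-block}. For example, $T^*G$ is a $(G,G)$-block.

\begin{theorem}\label{decouple}
Let $A$ be an irregular type with $k\ge1$. There are $(G_{i-1},G_i)$-blocks $\sB_i=G_{i-1}\times S_i\times V_i$ and an algebraic isomorphism of Hamiltonian $G\times H$-spaces
\[
\tM(A)\cong(\sB_1\times\dots\times\sB_k)\sslash(G_1\times\dots\times G_{k-1}).
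\]
The slice $S_i$ is based at the component of $A_i$ of $D_{i-1}$-degree zero. Moreover, as a $G\times H$-variety, $\tM(A)\cong G\times Q$ for an $H$-module $Q$, with $G$ acting by right translation and $H$ acting by $\gamma(g,x)=(\gamma g,\gamma x)$.
\end{theorem}

In the setting of \cite{BS}, there is only one nontrivial block, and it is easily computed. The multiplicities agree with those in \cite[\S5]{GMW}.

\begin{corollary}\label{toral}
Let $A$ be a toral type for $\GL_n$ of slope $a/b>0$ in lowest terms. Write $n=b\ell$ and $b=qa+p$ with $0\le p<a$. Then $H=(\C^\times)^\ell$ and $\tM(A)\cong\GL_n\times S\times V$. The slice is based at a nilpotent with $p\ell$ Jordan blocks of size $q+1$ and $(a-p)\ell$ of size $q$. Each weight $\epsilon_u-\epsilon_v$, $u\neq v$, occurs in $V$ with multiplicity $p(a-p)$. The only other weight is $0$, with multiplicity $\ell(p-1)(a-p-1)$.
\end{corollary}
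\begin{proof}
Here $\fl_1$ is abelian and $G_1=H$, so the blocks after the first are $T^*H$. The leading term is $\diag(c_1\varpi^{-a},\dots,c_\ell\varpi^{-a})$. The constant term of the matrix $\varpi^{-a}$ is $N^a$, where $N\in\mathfrak{gl}_b$ is regular nilpotent. This gives the Jordan type.

Put $\fm=[A_1,\fg(F)]$. The description $E_{01}=G\times_UY_{A_1}$ shows that the tangent space at $(P^+,A_1)$ has $H$-character $[\fg]+[\fh]+[\fm_{[0,a/b)}]$, the subscript being a range of degrees. Hence $[V]=[\fh]+[\fm_{[0,a/b)}]-[\fg^f]$. The centralizer of $N^a$ has dimension $z=qa^2+p^2$. So the multiplicity of $\epsilon_u-\epsilon_v$ is $ab-z$, and that of $0$ is $\ell(1+a(b-1)-z)$.
\end{proof}

\begin{rmk}\label{G2}
The analogue of Theorem~\ref{decouple} fails if $\ad\lambda$ is allowed the eigenvalues $\pm1$. Let $G$ be of type $G_2$, and let $\lambda$ be half the coroot of the highest root. Then $Z_G(\lambda)=\GL_2$, and the eigenspaces $\fg_{\pm1/2}$ are spaces of binary cubics. Take $A=x+t^{-1}y$ with $x\in\fg_{-1/2}$ and $y\in\fg_{1/2}$ generic. Since $\Ad\exp(2\pi\ii\lambda)$ is the split involution, the centralizer of $A$ is a Cartan subalgebra with no part of integral degree, and $H$ is finite. We claim that the coadjoint $G(\fo)$-orbit of $A$ is not the quotient of a $(G,G')$-block by a finite group $G'$.

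The form $\la A,[\,,]\ra$ on $\fg(\fo)$ pairs the degrees $d$ and $\frac12-d$. It has no kernel in degrees $d\le0$, which have total dimension $10$. So the orbit has dimension $20$. If $z$ spans $\fg_{-1}$, then $\exp(utz)$ takes $A$ to $A^u=x+u[z,y]+t^{-1}y$. For four values of $u$, the cubic $\res A^u$ has a double root and so lies in the nilpotent orbit of dimension $8$. In a block of dimension $20$, the slice can meet this orbit only if it is based there and $V=0$. The four points $A^u$ would then be $G$-conjugate. However, an element of $G$ taking one to another fixes $y$, and it fixes $\lambda$ because $\fh=0$. The stabilizer of $y$ in $\GL_2$ has order $6$, so none of its subgroups is transitive on four points.
\end{rmk}

\subsection{Lemmas and proofs}\label{lemmas}
A \emph{positively graded space} is a finite-dimensional vector space graded by positive real numbers. We let $c\in\R_{>0}$ act on the part of degree $d$ by $c^d$, and refer to this action as scaling.

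\begin{lemma}\label{graded}\mbox{}
\begin{enumerate}
\item A polynomial map between positively graded spaces which commutes with scaling and has bijective differential at $0$ is an isomorphism.
\item Let $G$ be reductive, let $\nu\in\fg$ be such that $\ad\nu$ is diagonalizable with real eigenvalues, and let $Q$ be positively graded. Let $X_s$, $0\le s\le1$, be a continuous family of algebraic vector fields on $G\times Q$. Suppose that they vanish on $G\times\{0\}$ and are invariant under right translations and under $(g,x)\mapsto(c^\nu gc^{-\nu},c\cdot x)$. Then their flow exists for $0\le s\le1$ and consists of algebraic automorphisms.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1), the degree $d$ component of the map is an invertible linear function of $x_d$ plus a polynomial in the variables of lower degree. So it can be inverted recursively.

In (2), the $G$-component of $X_s$ has the form $\dot gg^{-1}=\gamma_s(x)$, where $\gamma_s$ is a graded polynomial map vanishing at $0$. Hence $\gamma_s$ takes values in the sum $\fu$ of the positive eigenspaces of $\ad\nu$, and $X_s$ is tangent to $\exp\fu\times Q$. There it is a degree zero derivation of a positively graded polynomial ring. The graded pieces of this ring are finite-dimensional, so the flow is given by linear differential equations and is algebraic. It extends to $G\times Q$ by right translation.
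\end{proof}

We use Moser's argument in the following form. Let $\omega_s$ be symplectic forms with $\dot\omega_s=d\zeta_s$, and define $X_s$ by $\iota_{X_s}\omega_s=-\zeta_s$. If the flow of $X_s$ exists, then it pulls $\omega_s$ back to $\omega_0$. Suppose that all of this is invariant under a group, with moment maps satisfying $\la\dot\mu_s,z\ra=-\zeta_s(z)$. Then the flow is equivariant. It also pulls $\mu_s$ back to $\mu_0$, because $\la d\mu_s(X_s),z\ra=\omega_s(z,X_s)=\zeta_s(z)$.

Now fix $1\le i\le j\le k$. Unprimed symbols will refer to the pair $(i-1,j)$ and primed symbols to $(i,j)$. Thus $E=E_{i-1,j}$, $E'=E_{ij}$, $G=G_{i-1}$, $G'=G_i$ and $H=G_j$. Put $B=A_i$ and $r=r_i$, so that $A=B+A'$. Degrees, indicated by subscripts, are $D_j$-degrees unless otherwise stated.

We have $\fl=\fl'\oplus\fm$ with $\fm=[B,\fl]$, and $\ad B$ is a bijection of $\fm$ lowering degrees by $r$. Let
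\[
\fs=\{z\in\fj\mid[z,B]\in\fj^+\}
\]
be the radical of the form $\la B,[\,,]\ra$ on $\fj$. It has finite codimension. We claim that
\begin{equation}\label{radical}
\fg\cap\fs=\fg',\qquad\fj'\subset\fs\subset\fj'+\fm_{>r}.
\end{equation}
Indeed, $B\in\fl^-$ by Lemma~\ref{chain}(3). So $[\fg,B]\subset\fl^-$, which gives the first statement. If $z\in\fs$, then $[z,B]\in\fl_{>0}$, so the $\fm$-component of $z$ lies in $\fm_{>r}\subset\fj$. The other component then lies in $\fl'\cap\fj$, which is $\fj'$ by \eqref{jint}.

Choose a subspace $W\subset\fj^+$, stable under $G'$ and $D_i$, with
\[
\fj=(\fg+\fs)\oplus W.
\]
This choice does not involve $j$. Since $D_j-D_i\in\ad\fg'$, the space $W$ is also positively graded by $D_j$. On $G\times W$, set
\[
\sigma=e^wg,\qquad\theta=d\sigma\,\sigma^{-1}.
\]
We let $\gamma\in G'$ act by $(\gamma g,\Ad(\gamma)w)$, so that $\sigma\mapsto\gamma\sigma$. Let $\mu:E'\to\fl'^-$ be the moment map of $J'$. Finally, let
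\[
Z=\fl'^-\cap\fl_{>-r},
\]
positively graded by $D_j+r$. It contains $Y_{A'}$, and it is stable under the coadjoint action of $P'^+$.

\begin{lemma}\label{coords}
The formula
\[
\Phi\bigl(g,w,(P'^+g',\mu)\bigr)=\bigl(P^+g'\sigma,\ \Ad(\sigma^{-1})(B+\mu)\bigr)
\]
defines a $G\times H$-equivariant isomorphism $(G\times W\times E')/G'\to E$. It preserves exponents, and $\Phi^*\omega=\omega'+d\la B+\mu,\theta\ra$.
\end{lemma}
\begin{proof}
If $(g',\mu)\in\hat E'$, then $\Ad(g')(B+\mu)\in A+\fp$. So the formula lifts to a map into $\hat E$, which preserves exponents. The primitive of $\omega$ on $\hat E$ pulls back to
\[
\la\mu,g'^{-1}dg'\ra+\la B,g'^{-1}dg'\ra+\la B+\mu,\theta\ra .
\]
The middle term is closed because $B$ centralizes $\fj'$. It remains to show that $\Phi$ is an isomorphism.

Let $Y=(B+\fl_{>-r})/\fj^+$, regarded as a positively graded space with origin $B$ and grading $D_j+r$. Choose a graded complement $\fu''$ to $\fu'$ in $\fu$. Consider
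\[
\psi:\fu''\times W\times Z\to Y,\qquad\psi(u,w,\mu)=\Ad(e^we^u)^{-1}(B+\mu).
\]
It commutes with scaling, and its differential at $0$ is $\mu+[B,u+w]$ modulo $\fj^+$. If this vanishes, then pairing with $\fj'$ gives $\mu=0$. Hence $u+w\in\fs$, and $u=w=0$ by \eqref{radical}.

For surjectivity, take a homogeneous $y\in\fl_{>-r}$. After subtracting an element of $Z$, we may assume that $y$ annihilates $\fj'$. By \eqref{radical}, it then annihilates $\fs$. So $y\equiv[B,z]$ modulo $\fj^+$ for some $z\in\fg\oplus W$, which we may take homogeneous of positive degree. As $[B,\fu']=0$, we may take $z\in\fu''\oplus W$. By Lemma~\ref{graded}(1), $\psi$ is an isomorphism. The same lemma gives $U\cong U'\times\exp\fu''$. We obtain an isomorphism
\[
G\times_{U'}(W\times Z)\to G\times_UY .
\]

Since $E'=G'\times_{U'}Y_{A'}$, the source of $\Phi$ is $G\times_{U'}(W\times Y_{A'})$, and $\Phi$ is the restriction of this isomorphism. As $Y_A$ is $P^+$-stable, it suffices to show for $\mu\in Z$ that $B+\mu\in Y_A$ implies $\mu\in Y_{A'}$. Suppose that $B+\mu\equiv\Ad(p)A$ modulo $\fp$, and write $p=e^mp'$ with $m\in\fm_{>0}$ and $p'\in P'^+$. If $m$ has a lowest term $m_d\neq0$ of degree $d<r$, then the $\fm$-component of $\Ad(p)A$ has lowest term $[m_d,B]\ne0$, of negative degree. This is impossible, since $B+\mu\in\fl'$. So $m\in\fm_{\ge r}$, and $\mu\equiv\Ad(p')A'$ modulo $\fp\cap\fl'=\fp'$.
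\end{proof}

When $j=i$, we have $E'=T^*G'$, and the lemma gives
\begin{equation}\label{onestep}
E_{i-1,i}\cong G\times W\times\fg',\qquad\omega=d\la B+\xi,\theta\ra,
\end{equation}
where $\xi\in\fg'$ is the exponent.

In general, $\Phi^*\omega$ involves all of the components of $\mu$. The next lemma removes all but the residue.

\begin{lemma}\label{fission}
There is an isomorphism $E\cong(E_{i-1,i}\times E')\sslash G'$ of Hamiltonian $G\times H$-spaces.
\end{lemma}
\begin{proof}
Project $\theta$ to $\fl'$, and let $\phi_0$ and $\phi_+$ be its components in $\fg'$ and $\fj'^+$. Put $\phi_s=\phi_0+s\phi_+$, and consider the forms
\[
\Omega_s=\omega'+d\la B,\theta\ra+d\la\mu,\phi_s\ra
\]
on $G\times W\times E'$. They are $G'$-invariant. Since $\theta(z)=\phi_s(z)=z$ for $z\in\fg'$, they descend to the quotient by $G'$. Because $\mu\in\fl'^-$, we have $\Omega_1=\Phi^*\omega$. On the other hand, $\Omega_0=\omega'+d\la B+\res\mu,\theta\ra$. By \eqref{onestep}, this is the form on the reduction in the statement. We will apply Moser's argument with $\zeta=\la\mu,\phi_+\ra$.

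Write $z_{E'}$ for the vector field on $E'$ generated by $z\in\fj'$. For a vector $v\in\ker\phi_0$ tangent to $G\times W$, put $v^s=(v,\phi_s(v)_{E'})$. The moment map equation shows that $v^s$ is $\Omega_s$-orthogonal to $TE'$. Together with the equivariance of $\mu$, it also gives $\Omega_s(v_1^s,v_2^s)=\eta_s(v_1,v_2)$, where
\[
\eta_s(v_1,v_2)=\la B,d\theta(v_1,v_2)\ra+\bigl\la\mu,\ d\phi_s(v_1,v_2)-[\phi_s(v_1),\phi_s(v_2)]\bigr\ra .
\]
This depends on the point of $E'$ only through $\mu$, so it makes sense on $G\times W\times Z$. Scale $W$ and $Z$ as above, and let $c$ act on $G$ by conjugation by $c^\nu$, where $\nu=\lambda_j-\lambda_{i-1}$. Then $\theta$ and $\phi_s$ transform by $c^{D_j}$. So $\eta_s$ and $\zeta$ are both multiplied by $c^r$. They are also invariant under right translations.

At $w=\mu=0$, the form $\eta_s$ is $\la B,[\,,]\ra$ on $(\fg\oplus W)/\fg'\cong\fj/\fs$, which is nondegenerate. The degeneracy locus of $\eta_s$ is closed and invariant, so it is empty. Every $G'$-orbit in $E'$ meets $Y_{A'}\subset Z$. Therefore $\Omega_s$ descends to a symplectic form for every $s$.

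Define $v_s\in\ker\phi_0$ by $\eta_s(v_s,\cdot)=-\zeta$. The Moser vector field is the image of the $G\times G'\times H$-invariant field
\[
X_s=\bigl(v_s,\ s\,\phi_+(v_s)_{E'}\bigr).
\]
Since $\fj'^+\subset\fp'^+$, this field is tangent to $G\times W\times Y_{A'}$. There it is the restriction of the algebraic vector field $(v_s,\,s\ad^*(\phi_+(v_s))\mu)$ on $G\times W\times Z$. The latter is invariant under scaling and right translations, and it vanishes where $\mu=0$. By Lemma~\ref{graded}(2), its flow exists and is algebraic. The flow preserves $G\times W\times Y_{A'}$ and commutes with $U'$ there, so it descends to $G\times_{U'}(W\times Y_{A'})$.

Finally, the moment map of $G$ for $\Omega_s$ is $z\mapsto-\iota_z(\la B,\theta\ra+\la\mu,\phi_s\ra)$, and that of $H$ is independent of $s$. Both satisfy the condition in Moser's argument.
\end{proof}

\begin{lemma}\label{block}
The space $E_{i-1,i}$ is isomorphic to a $(G,G')$-block.
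\end{lemma}
\begin{proof}
Take $j=i$ and $\nu=\lambda_i-\lambda_{i-1}$, which is fixed by $G'$. In the coordinates \eqref{onestep}, the action
\[
c\cdot(g,w,\xi)=(c^\nu g,\ c^{D_i}w,\ c^r\xi)
\]
commutes with $G\times G'$. It multiplies $\omega$ and the moment maps by $c^r$. At $o=(1,0,0)$, the moment map of $G$ takes the value $e=\res B$. This element is fixed by $G'$ and satisfies $[\nu,e]=-re$. Apply the graded Jacobson--Morozov theorem in the centralizer of $G'$ in $\fg$. It gives a triple $(e,h,f)$ centralized by $G'$, with $[\nu,h]=0$ and $[\nu,f]=rf$. The action $(c^\nu g,c^r\Ad(c^\nu)y)$ on $G\times S$ again commutes with $G\times G'$ and multiplies the form and the moment maps by $c^r$.

After composition with right translations, $G'$ and the scaling fix $o$. So $T=T_oE_{i-1,i}$ is a graded symplectic $G'$-module. It contains the orbit directions $\fg$, on which the form is $(e,[\,,])$, with radical $\fg^e$. Choose a graded $G'$-stable complement $\fn$ to $\fg^e$ in $\fg$. Then choose a graded $G'$-stable isotropic subspace of $\fn^\perp$ dual to $\fg^e$. This gives
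\[
T=\bigl(\fn\oplus\fg^e\oplus(\fg^e)^\vee\bigr)\oplus V,
\]
where $V$ is the symplectic orthogonal of the first summand. The same construction at $(1,e)\in G\times S$ yields the first summand alone, by dimension. Hence there is a graded $G'$-equivariant symplectic isomorphism
\[
L:T_{(1,e,0)}(G\times S\times V)\to T
\]
which is the identity on $\fg$.

Put $Q=\fg^f\oplus V$, and write $L|_Q=(L_1,L_2)$, with components in $\fg$ and $W\oplus\fg'$. The map $L_2$ is a graded isomorphism, so $Q$ is positively graded and $L_1$ takes values in $\fu$. Thus $(g,x)\mapsto(\exp(L_1x)g,L_2x)$ is an algebraic isomorphism $G\times Q\to E_{i-1,i}$ with differential $L$. It commutes with $G\times G'$ and with scaling.

We now have two invariant symplectic forms $\omega_0,\omega_1$ on $G\times Q$, both of weight $r$, which agree along $G\times\{0\}$. Their linear interpolations $\omega_s$ are nondegenerate there, and hence everywhere by scaling. Let $\varepsilon$ be the holomorphic vector field generating the scaling. Then $\vartheta_s=r^{-1}\iota_\varepsilon\omega_s$ is an invariant primitive of $\omega_s$. The moment maps $z\mapsto-\iota_z\vartheta_s$ are the given ones for $s=0,1$, since a locally constant function of weight $r$ is zero. The form $\zeta=\vartheta_1-\vartheta_0$ has weight $r$ and vanishes along $G\times\{0\}$. So Lemma~\ref{graded}(2) applies to the Moser vector field, and its flow gives the required isomorphism.
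\end{proof}

\begin{proof}[Proof of Theorem~\ref{decouple}]
Take $\sB_i=E_{i-1,i}$, which is a block by Lemma~\ref{block}. Lemma~\ref{fission} gives $E_{i-1,k}\cong(\sB_i\times E_{ik})\sslash G_i$, and the first statement follows by descending induction on $i$. The last follows in the same way from Lemma~\ref{coords}, with $Q$ the sum of $\fh$ and the $k$ spaces $W$.
\end{proof}

\section{Nahm's Equations}\label{sec:nahm}

In this section, we equip each block with a hyperk\"ahler metric and a K\"ahler potential of controlled growth. A hyperk\"ahler structure on a complex symplectic variety will always have the given complex structure as $I_1$ and the given form as $\omega_2+\ii\omega_3$. We put $d^c\rho=-d\rho\circ I_1$. For a point $x$ of an affine variety, $\|x\|$ denotes its norm in a fixed closed embedding. The estimates below do not depend on the embedding, apart from their constants.

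\begin{proposition}\label{potential}
Let $\sB$ be a $(G,G')$-block, and let $K'\subset K$ be maximal compact subgroups of $G'$ and $G$. Then $\sB$ has a complete $K\times K'$-invariant hyperk\"ahler structure. Moreover, $\omega_1=dd^c\rho$ for a $K\times K'$-invariant function satisfying
\begin{equation}\label{growth}
\rho(x)\ge\epsilon\log^2(1+\|x\|)-C
\end{equation}
for some $\epsilon,C>0$.
\end{proposition}

On $V$, we take a $K'$-invariant flat structure and a quadratic potential. So we need only treat $G\times S$. After conjugating by the centralizer of $G'$, we may assume that
\[
e=R_2+\ii R_3,\qquad h=2\ii R_1,\qquad f=-R_2+\ii R_3,
\]
where $R_j\in\fk$ and $[R_2,R_3]=R_1$, and cyclically. The construction below is invariant under conjugation by $K'$. It therefore suffices to carry it out on the identity component of $G$ and to extend it by right translations in $K$.

\subsection{The metric}
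Write $X\cdot Y=-(X,Y)$ and $\kappa=|R_j|^2$; the latter does not depend on $j$. Consider solutions $T_0,\dots,T_3:(0,1]\to\fk$ of Nahm's equations
\[
T_1'+[T_0,T_1]+[T_2,T_3]=0\qquad\text{(and cyclically in $1,2,3$)}
\]
such that $T_0$ and $b_j=T_j-R_j/s$, $j=1,2,3$, extend continuously to $s=0$. Let $N$ be the space of solutions modulo gauge transformations equal to $1$ at both ends. The group $K$ acts on $N$ by gauge transformations with arbitrary value at $s=1$. Put $\alpha=T_0+\ii T_1$ and $\beta=T_2+\ii T_3$. Complex gauge transformations act on these by $(g\alpha g^{-1}-g'g^{-1},g\beta g^{-1})$, and they preserve the equation $\beta'+[\alpha,\beta]=0$.

\begin{theorem}[{Bielawski \cite{Bi1}, \cite[Theorem A.1]{Bi2}}]\label{bielawski}
The $L^2$ metric makes $N$ a complete hyperk\"ahler manifold, with K\"ahler forms
\[
\omega_1=\int_0^1dT_0\wedge dT_1+dT_2\wedge dT_3\qquad\text{(and cyclically)}.
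\]
For each solution, there is a unique complex gauge transformation $g$, tending to $1$ as $s\to0$, which takes $(\alpha,\beta)$ to $(h/2s,\Ad(s^{-h/2})y)$ with $y\in S$. The map $\Psi=(g(1),y)$ is an equivariant biholomorphism $(N,I_1)\to G\times S$. It takes $\omega_2+\ii\omega_3$ to a constant multiple of the symplectic form.
\end{theorem}

We normalize this constant to $1$ by rescaling the metric and rotating $I_2,I_3$. This only rescales the potential.

\subsection{The potential}
Define
\[
\rho=\frac14\int_0^1\Bigl(2|T_1|^2+|T_2|^2+|T_3|^2-\frac{4\kappa}{s^2}\Bigr)ds .
\]
Every solution can be moved by the action of $K$ into the gauge $T_0=0$. In this gauge, let $\|b\|$ be the $L^2$ norm of $b=(b_1,b_2,b_3)$. Proposition~\ref{potential} follows from the next three lemmas.

\begin{lemma}\label{coercive}
The functions $|T_j|^2-\kappa/s^2$ are bounded, and $\rho\ge\epsilon\|b\|^2-C$.
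\end{lemma}
\begin{proof}
Take $T_0=0$ and put $u=\frac13\sum|T_j|^2$. Each $|T_j|^2$ has derivative $-2T_1\cdot[T_2,T_3]$. Hence $|T_j|^2-u$ is constant, and $u''=2\sum|T_j'|^2$. The function $v=\sum R_j\cdot b_j$ satisfies $v'+2v/s=O(1)$, so $v=O(s)$. Therefore $\hat u=u-\kappa/s^2=\frac13(2v/s+|b|^2)$ is bounded, which is the first claim.

Next,
\[
(s^3\hat u)''=6su+6s^2u'+s^3u''=2s\sum|(sT_j)'|^2=2s|(sb)'|^2 .
\]
So $s^3\hat u$ is convex and $O(s^3)$, which implies $\hat u\ge0$. Integrating twice from $0$, dividing by $s^3$, and integrating again gives
\[
\mathcal E:=\int_0^1\hat u\,ds=\int_0^1(1-s)^2|(sb)'|^2ds .
\]
Hardy's inequality now yields $\int_0^{1/2}|b|^2\le16\,\mathcal E$. On $[\frac12,1]$ we use $|b|^2\le6\hat u+12\kappa/s^2$. Together, these give $\|b\|^2\le22\,\mathcal E+12\kappa$.

Finally, $\rho=\mathcal E+\frac14(|T_1|^2-u)$. The constant $|T_1|^2-u$ is at least $-2\int_{1/2}^1u\ge-2\mathcal E-2\kappa$. Hence $\rho\ge\frac12(\mathcal E-\kappa)$.
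\end{proof}

\begin{lemma}
$dd^c\rho=\omega_1$.
\end{lemma}
\begin{proof}
We use the relation between circle actions and potentials from \cite{HKLR}. Let $\psi(s)$ be equal to $R_2$ near $0$ and to $0$ near $1$. Rotate $(T_1,T_3)$ with velocity $(T_3,-T_1)$, and at the same time apply the gauge transformations generated by $\psi$. The two effects on the residues cancel, so we obtain a vector field $X$ on $N$. It satisfies $L_X\omega_3=-\omega_1$.

Let $\xi$ be a solution of the linearized equations. The integrand of $\omega_2(X,\xi)$ is
\[
-T_1\cdot\xi_1-T_3\cdot\xi_3-(\psi\cdot\xi_2)' .
\]
The boundedness of $|T_2|^2-\kappa/s^2$ shows that $R_2\cdot b_2(0)=0$ for every solution, in any gauge. So the last term integrates to zero, and $\iota_X\omega_2=-d\varphi$ with
\[
\varphi=\frac12\int_0^1\bigl(|T_1|^2+|T_3|^2-2\kappa/s^2\bigr)ds .
\]
Since $\omega_2(X,I_1\cdot)=-\omega_3(X,\cdot)$, we get $d^c\varphi=-\iota_X\omega_3$. Hence $dd^c\varphi=\omega_1$. The difference $\rho-\varphi$ is the constant $\frac14(|T_2|^2-|T_3|^2)=\frac14\operatorname{Re}(y\cdot y)$, which is a pluriharmonic function on $G\times S$.
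\end{proof}

\begin{lemma}
$\log(1+\|\Psi(T)\|)\le C(1+\|b\|)$.
\end{lemma}
\begin{proof}
Take $T_0=0$, and let $\fg_m$ be the $m$-eigenspace of $\ad h$. A gauge transformation $g=e^\gamma$ takes $\alpha$ to $h/2s$ precisely when
\[
\gamma'+\frac{[h,\gamma]}{2s}=q(\gamma):=\frac{\ad\gamma}{1-e^{-\ad\gamma}}\,(\ii b_1).
\]
Put $\delta=\epsilon_0(1+\|b\|)^{-2}$ for a small fixed $\epsilon_0$, so that $\int_0^\delta|b|\le\epsilon_0^{1/2}$. On $(0,\delta]$, we solve the integral equations
\[
\gamma_m(s)=\int_0^s(\tau/s)^{m/2}q_m\,d\tau\quad(m\ge0),\qquad
\gamma_m(s)=-\int_s^\delta(\tau/s)^{m/2}q_m\,d\tau\quad(m<0).
\]
The kernels are at most $1$, so the right side is a contraction of a fixed small ball in the supremum norm. By dominated convergence, its fixed point tends to $0$ as $s\to0$.

Continue $g$ to $[\delta,1]$ by the linear equation $g'=g\alpha-hg/2s$. In a faithful representation, Gronwall's inequality gives
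\[
\log\|g(s)^{\pm1}\|\le C+C\int_\delta^1(\tau^{-1}+|b|)\,d\tau\le C'(1+\|b\|).
\]
The transform of $\beta$ is $\Ad(s^{-h/2})y_1$ for a constant $y_1$. There is a point of $[\frac12,1]$ at which $|\beta|\le C(1+\|b\|)$. Evaluating there gives $\log(1+|y_1|)\le C(1+\|b\|)$.

Since $s\beta\to e$ and $g\to1$, we have $y_1\in e+\fg_{\le1}$. The adjoint action map $\exp(\fg_{\le-1})\times S\to e+\fg_{\le1}$ is an isomorphism. Indeed, Lemma~\ref{graded}(1) applies, with $\fg_m$ in degree $-m$ in the first factor and in degree $2-m$ elsewhere. Write $y_1=\Ad(n)y$ accordingly. The gauge transformation $s^{-h/2}n^{-1}s^{h/2}$ tends to $1$ and preserves $h/2s$. So $\Psi(T)=(n^{-1}g(1),y)$. This is a regular function of $(g(1),y_1)$, and the estimate follows.
\end{proof}

\section{Moduli Spaces}\label{sec:mod}

We turn to connections on the trivial $G$-bundle over $\proj^1$. Let $\Sigma\subset\proj^1$ be a nonempty finite set. At each $p\in\Sigma$, fix a local coordinate and an irregular type $A^p$ with group $H_p$, and put $\bfA=(A^p)$. Choose a subset $\Sigma_0\subset\Sigma$ and, for each $p\in\Sigma_0$, an adjoint orbit $\orbit_p\subset\fh_p$. Let $\orbit=\prod\orbit_p$, and define
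\[
\sZ=\Bigl\{(P_p^+g_p,\alpha_p)_p\in\prod_{p\in\Sigma}\tM(A^p)\Bigm|\sum_p\res\alpha_p=0,\ \ \Lambda_p\in\orbit_p\text{ for }p\in\Sigma_0\Bigr\}.
\]
By the residue theorem, this is the space of connections with a compatible framing at each pole and with prescribed exponents along $\Sigma_0$. Let $\Gamma=G\times\prod_{p\in\Sigma_0}H_p$ if $\Sigma_0\ne\Sigma$. If $\Sigma_0=\Sigma$, let $\Gamma$ be the quotient of this group by the diagonal copy of the center of $G$, which acts trivially. The moduli space
\[
\sZ/\Gamma=\Bigl(\prod\tM(A^p)\times\orbit\Bigr)\sslash\Gamma
\]
is denoted by $\tM^*(\bfA)$ if $\Sigma_0$ is empty and by $\sM^*(\bfA,\orbit)$ if $\Sigma_0=\Sigma$. For irregular toral types, these are the two spaces in the main theorem of \cite{BS}. Their variants with additional simple poles of prescribed residue are obtained by including those poles in $\Sigma_0$.

Let $\chi$ be a character of $\Gamma$, and let $\Gamma$ act on $\prod\tM(A^p)\times\C$ by $\gamma(x,u)=(\gamma x,\chi(\gamma)^{-1}u)$. As usual, $x$ is \emph{$\chi$-semistable} if the closure of the orbit of $(x,1)$ misses the locus $u=0$. It is \emph{$\chi$-stable} if this orbit is closed and $x$ has finite stabilizer. When $\Sigma_0=\Sigma$, write $\sM^*_\chi(\bfA,\orbit)$ for the quotient of the $\chi$-stable part of $\sZ$. A connection is \emph{irreducible} if its matrix does not take values in a fixed proper parabolic subalgebra.

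\begin{theorem}\label{main}
Let $\bfA$ be any collection of irregular types.
\begin{enumerate}
\item The space $\tM^*(\bfA)$ is a smooth affine variety with a complete hyperk\"ahler metric, on which a maximal compact subgroup of $\prod H_p$ acts in a tri-Hamiltonian way. More generally, $\sZ/\Gamma$ is smooth, affine and complete hyperk\"ahler whenever $\Sigma_0\ne\Sigma$ and the $\orbit_p$ are semisimple.
\item For all $\orbit$ and $\chi$, the space $\sM^*_\chi(\bfA,\orbit)$ is a hyperk\"ahler orbifold which contains all irreducible connections in $\sM^*(\bfA,\orbit)$. For $\GL_n$, it is a manifold.
\item If the $\orbit_p$ are semisimple and every $\chi$-semistable point of $\sZ$ is $\chi$-stable, then the metric in \textnormal{(2)} is complete.
\end{enumerate}
\end{theorem}

The stability hypothesis in (3) holds generically. Fix Cartan subalgebras $\ft_p\subset\fh_p$. If the $\orbit_p$ are semisimple, choose a representative $\Lambda\in\ft=\bigoplus\ft_p$ of $\orbit$, and regard it as a linear form on $\ft$. We may assume that $\Lambda$ kills the center of $\fg$, since otherwise $\sZ$ is empty.

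\begin{proposition}\label{generic}
There are finitely many rational vectors $\eta\in\ft$, depending only on $\bfA$ and not lying in the diagonal center of $\fg$, with the following property. If the $\orbit_p$ are semisimple, $\chi$ is trivial on $G$, and no $\eta$ is killed by both $\Lambda$ and $d\chi$, then every $\chi$-semistable point of $\sZ$ is $\chi$-stable.
\end{proposition}

Thus $\sM^*(\bfA,\orbit)$ itself is complete hyperk\"ahler for generic semisimple exponents. If the $H_p$ are tori, as they are for irregular toral types, then $\sM^*_\chi(\bfA,\orbit)$ is complete for all exponents and generic $\chi$. Both results are proved in Section~\ref{proof}.

\begin{example}
Take two poles of slope $1/n$ for $\GL_n$. By Corollary~\ref{toral}, both extended orbits are $\GL_n\times S$ with $S$ the regular slice. So $\tM^*(\bfA)$ is the space of solutions of Nahm's equations on an interval with irreducible poles at both ends. This is the space of $\mathrm{SU}(2)$-monopoles of charge $n$; see \cite{Bi1,Bi2}.
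\end{example}

\begin{rmk}\label{sharp}
Semisimplicity cannot be omitted from (3). For $\GL_3$, take a pole of slope $2/3$ with exponent $0$ and a simple pole with regular nilpotent residue. All such connections are irreducible. By Corollary~\ref{toral}, the moduli space is the intersection of the subregular slice with the regular nilpotent orbit, namely $(\C^2\setminus\{0\})/(\Z/3)$. It has two ends and finite fundamental group. By the Cheeger--Gromoll splitting theorem, a complete Ricci-flat metric would make it the product of a line and a compact flat $3$-manifold, which is impossible.
\end{rmk}

\subsection{Proof of the theorem}\label{proof}
We first deal with the algebraic statements. By Theorem~\ref{decouple}, each extended orbit has the form $G\times Q_p$; this is also clear when $k=0$. If $\Sigma_0\ne\Sigma$, then $G$ acts by translation on a factor outside $\Sigma_0$, and each $H_p$ acts by translation on its own factor. So the action of $\Gamma$ is free, all orbits are closed, and all points are stable. If the $\orbit_p$ are semisimple, then $\sZ$ is closed, so $\sZ/\Gamma$ is smooth and affine.

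Now let $\Sigma_0=\Sigma$. Suppose that an irreducible $x\in\sZ$ has a limit under a one-parameter subgroup $(\gamma,(\eta_p))$. Then every $\alpha_p$ has a limit under $\Ad\gamma$, so the connection takes values in the parabolic subalgebra of $\gamma$. Hence $\gamma$ is central. The existence of a limit in $G\times Q_p$ then forces $\eta_p=\gamma$, so the subgroup is trivial in $\Gamma$. By the Hilbert--Mumford criterion, the orbit map of $x$ is proper, and $x$ is stable for every $\chi$.

For $\GL_n$, Proposition~\ref{unique} identifies the stabilizer of $x$ in $G\times\prod H_p$ with the unit group of the algebra of matrices commuting with all the $\alpha_p$. This group is connected. So $\Gamma$ acts freely on the stable locus.

We now construct the metrics. After conjugating the $A^p$, we may use the same group $K$ in Lemma~\ref{chain} at every pole. Let $X$ be the product of all of the blocks given by Theorem~\ref{decouple}, with the single block $T^*G$ when $k=0$. Let $\hat\Gamma$ be defined like $\Gamma$, but including the intermediate groups $G_1,\dots,G_{k-1}$ at every pole, and let $\hat K$ be its maximal compact subgroup. Then
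\[
\sZ/\Gamma=(X\times\orbit)\sslash\hat\Gamma .
\]
The zero level of the intermediate groups in $X$ is a principal bundle over $\prod\tM(A^p)$ with reductive structure group. So stability and semistability may be tested on $X$, using $\hat\Gamma$.

By Proposition~\ref{potential}, $X$ is complete hyperk\"ahler, with an invariant potential $\rho$ satisfying \eqref{growth}. We take the real moment map defined by
\[
\la\mu_X(x),z\ra=\frac{d}{ds}\Big|_{s=0}\rho(e^{\ii sz}x),\qquad z\in\Lie\hat K .
\]

For $\orbit$, we use the following theorem of Kronheimer, Biquard and Kovalev \cite{Kr,Biq,Ko}. Every adjoint orbit of a connected reductive group has a hyperk\"ahler structure invariant under a maximal compact subgroup, and it is complete if the orbit is semisimple. The orbit is realized as a moduli space of solutions of Nahm's equations on $[0,\infty)$ with prescribed asymptotics, in which $T_1(s)\to0$. The real moment map $\mu_\orbit$ is $T_1(0)$, up to sign. The construction is natural under automorphisms of the compact group, so it also applies to disconnected $H_p$. Translation in $s$ preserves the asymptotic conditions. Therefore
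\begin{equation}\label{inf}
\inf|\mu_\orbit|=0\quad\text{on each component of }\orbit .
\end{equation}

Let $\mu_\R$ be the moment map on $X\times\orbit$ given by $\la\mu_\R,z\ra=\la\mu_X+\mu_\orbit,z\ra-d\chi(\ii z)$. Recall that a point $y$ of a K\"ahler manifold with a Hamiltonian $\hat K$-action, extending holomorphically to $\hat\Gamma$, has a Kempf--Ness function $\Theta_y$ on the symmetric space $\hat K\backslash\hat\Gamma$. Its gradient at $g$ is the moment map at $gy$. Along the geodesic $e^{\ii sz}g$, its second derivative is the squared length of the vector field of $z$. For $y=(x,\Lambda)\in X\times\orbit$,
\[
\Theta_y(g)=\rho(gx)+\Theta_\Lambda(g)-\log|\chi(g)| .
\]
Let $d(g)$ be the distance from $\hat Kg$ to the base point. The function $\Theta_\Lambda$ is convex, and by \eqref{inf} its gradient is arbitrarily small at suitable points. Hence, for every $\epsilon>0$,
\begin{equation}\label{sublinear}
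\Theta_\Lambda(g)\ge-\epsilon\,d(g)-C_\epsilon .
\end{equation}

\begin{lemma}\label{KN}
Let $y=(x,\Lambda)$ lie in the zero level of the complex moment map.
\begin{enumerate}
\item If $x$ is $\chi$-stable, then $\hat\Gamma y$ meets $\mu_\R^{-1}(0)$ in exactly one $\hat K$-orbit.
\item If $\orbit$ is closed and $\mu_\R(y)=0$, then $x$ is $\chi$-semistable.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), put $a=\log(1+\|gx\|)$ and $l=\log|\chi(g)|$. The map $g\mapsto(gx,\chi(g)^{-1})$ is finite. So the matrix entries of $g^{\pm1}$ are bounded by a polynomial in $e^a$ and $e^{-l}$, and $d(g)\le C(1+a+|l|)$. By semistability, some semi-invariant of weight $\chi^m$, $m>0$, is nonzero at $x$. This gives $l\le C(1+a)$, and hence $|l|\le-l+2C(1+a)$. Combining the two bounds, we get
\[
-l\ge c\,d(g)-C'(1+a)
\]
for some $c>0$. By \eqref{growth}, $\rho(gx)-l\ge c\,d(g)-C''$. By \eqref{sublinear}, $\Theta_y$ is proper and bounded below. It is strictly convex because the stabilizer is finite. So it has exactly one critical point.

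For (2), suppose that $x$ is not semistable. By the Hilbert--Mumford criterion, there is $z\in\Lie\hat K$ with $d\chi(\ii z)>0$ such that $e^{\ii sz}x$ has a limit $x_0$ as $s\to\infty$. Since $\Lambda$ is a regular function of $x$ and $\orbit$ is closed, $e^{\ii sz}\Lambda$ has a limit $\Lambda_0\in\orbit$. Both limits are fixed by $z$. Hence $\la\mu_X(x_0),z\ra=0$. Also $\Theta_{\Lambda_0}(e^{\ii sz})$ is an affine function of $s\in\R$ with slope $\la\mu_\orbit(\Lambda_0),z\ra$, and this slope is zero by \eqref{sublinear}. So the derivative of $\Theta_y(e^{\ii sz})$ tends to $-d\chi(\ii z)<0$. This is impossible for a convex function with a critical point at $s=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Consider the hyperk\"ahler quotient \cite{HKLR} of the $\chi$-stable open subset of $X\times\orbit$ by $\hat K$. The action is locally free there, so the quotient is a hyperk\"ahler orbifold. By Lemma~\ref{KN}(1), it is identified with the stable part of the complex symplectic reduction. The uniqueness of the critical point shows that stabilizers in $\hat\Gamma$ and $\hat K$ agree on the zero level, so the orbifold structures agree as well. This proves (2), and the existence of the metrics in (1). The compact forms of the $H_p$ with $p\notin\Sigma_0$ commute with $\hat K$ and preserve the metric, the potential and the complex moment map. So they act on the quotient in a tri-Hamiltonian way.

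Under the hypotheses of (1) or (3), the manifold $X\times\orbit$ is complete. By Lemma~\ref{KN}(2), the entire zero level of the hyperk\"ahler moment map consists of stable points. It is a closed submanifold, and hence complete. Its quotient by the compact group $\hat K$ is then complete as well.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{generic}]
Let $T_\Gamma$ be a maximal torus of $\Gamma$ compatible with $\ft$. Only finitely many nontrivial subtori $T\subset T_\Gamma$ occur as identity components of stabilizers for the action of $T_\Gamma$ on $\prod\tM(A^p)$. Since $G$ acts freely, each $\Lie T$ has nonzero image in $\ft$ modulo the center of $\fg$. Choose a rational vector $\eta\in\ft$ representing a nonzero element of each image, and include all of its Weyl group conjugates.

Suppose that $x\in\sZ$ is semistable but not stable. The closed orbit in the closure of the orbit of $(x,1)$ has a reductive stabilizer of positive dimension. After conjugation, we obtain a point $x_0\in\sZ$ fixed by one of the tori $T$, with $\chi|_T=1$.

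The form on a block has an invariant primitive $\vartheta$ for which the moment map is $z\mapsto-\iota_z\vartheta$, and this primitive descends to the extended orbits. So the moment map of $\Gamma$ at $x_0$ vanishes on $\Lie T$. As the residues sum to zero, the exponent of $x_0$ kills $\Lie T$. This exponent is semisimple and fixed by $T$, so it can be moved into $\ft$ by the centralizer of $T$. It then becomes a Weyl conjugate of $\Lambda$. Since $\chi$ is Weyl invariant, one of the vectors $\eta$ is killed by both $\Lambda$ and $d\chi$.
\end{proof}

\end{document}
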